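\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\zF}{\mathcal F}
\newcommand{\zB}{\mathcal B}
\newcommand{\bigO}{\mathcal O}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\sco}{SCO}
\DeclareMathOperator{\scr}{SCR}

\title{Integral Bases for Strongly Connected Orientations\\ via Cycle and Path Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a $2$-edge-connected graph and $\zF$ a family of nonempty proper subsets of $V$. A strongly connected orientation (SCO) of $G$ is tight if each member of $\zF$ is entered by a single arc. Liu and Silina showed that an integral basis for the linear hull of the tight SCO's can be selected from among the tight SCO's in polynomial time, which made a theorem of Abdi, Cornu\'ejols, Liu and Silina constructive. Both proofs pass to dijoins in bipartite digraphs and develop a decomposition theory for them. We give a short, self-contained proof that stays in $G$. The basis consists of an arbitrary tight SCO together with orientations obtained from it by reversing one directed cycle or one directed path. The cycles come from an ear decomposition, the paths come from a spanning forest, and the only subroutine is graph search. The same proof applies to $k$-arc-connected orientations.
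\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a $2$-edge-connected undirected graph with $n$ vertices and $m\ge1$ edges, where parallel edges are allowed. Each edge $e$ gives rise to two opposite arcs $e^+\in E^+$ and $e^-\in E^-$. An \emph{orientation} is a set $O\subseteq E^+\cup E^-$ that picks one of the two for each edge. It is a \emph{strongly connected orientation (SCO)} if every nonempty proper subset of $V$ is entered by some arc of $O$.

Fix a family $\zF\subseteq 2^V\setminus\{\emptyset,V\}$. An SCO is \emph{tight} if every $U\in\zF$ is entered by precisely one of its arcs. We write $\sco(G,\zF)$ for the set of tight SCO's, and $\lin(\sco(G,\zF))$ for the subspace of $\R^{E^+\cup E^-}$ spanned by their indicator vectors. A basis of a subspace is an \emph{integral basis} if it consists of integer vectors and all integer vectors of the subspace have integer coordinates in it. The purpose of this paper is to give a short proof of the main theorem of Liu and Silina \cite{LS}.

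\begin{theorem}[\cite{LS}, Theorem 1.1]\label{thm:main}
There is a polynomial-time algorithm that takes a $2$-edge-connected graph $G=(V,E)$ and a family $\zF\subseteq 2^V\setminus\{\emptyset,V\}$, and returns a set of tight SCO's that is an integral basis for $\lin(\sco(G,\zF))$.
\end{theorem}

Our algorithm runs in time $\bigO((|\zF|+1)n^2m^2)$. Under the normalization $|\zF|\le m$ of \cite{LS}, this is polynomial in the size of $G$. The existence of such a basis was first proved by Abdi, Cornu\'ejols, Liu and Silina \cite{ACLS}, in an equivalent setting that we recall in Appendix~\ref{sec:strengthenings}. They used it to prove a relaxation of Woodall's conjecture on packing dijoins \cite{Woodall}.

We show that the whole basis can be built around a single tight SCO, using the following auxiliary digraph.

\begin{definition}[exchange digraph]
The \emph{exchange digraph} $H_O$ of a tight SCO $O$ has vertex set $V$. For $u\ne v$, it contains the arc $(u,v)$ if reversing a directed $u$--$v$ path of $O$ produces a tight SCO. By a \emph{component} of $H_O$ we mean the vertex set of a weakly connected component.
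\end{definition}

\begin{theorem}\label{thm:structure}
Let $O$ be any tight SCO, and let $c$ be the number of components of $H_O$. Then $\lin(\sco(G,\zF))$ has an integral basis made up of the following tight SCO's:
\begin{enumerate}
\item[(a)] $O$ itself;
\item[(b)] $m-n+1$ orientations, each obtained from $O$ by reversing one directed cycle;
\item[(c)] $n-c$ orientations, each obtained from $O$ by reversing one directed path.
\end{enumerate}
In particular, $\lin(\sco(G,\zF))$ has dimension $m-c+2$.
\end{theorem}

\subsection{Proof overview}

Whether an orientation is a tight SCO depends only on its in-degrees. We therefore treat separately the reversals that preserve the in-degrees and those that change them.

\paragraph{Cycle reversals.}
Reversing a directed cycle of $O$ preserves all in-degrees, so it always gives a tight SCO. Since $O$ is strongly connected, an ear decomposition provides directed cycles that form an integral basis for its circulations (Lemma~\ref{lem:ears}).

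\paragraph{Path reversals.}
Reversing a directed $u$--$v$ path moves one unit of in-degree from $v$ to $u$. The moves along a spanning forest of $H_O$ generate, over $\Z$, every change of in-degrees that preserves the total in each component of $H_O$. The main point is that all tight SCO's have the same totals (Proposition~\ref{prop:components}). This follows from the fact that local search by path reversals minimizes any linear function of the in-degrees (Lemma~\ref{lem:local}). The same local search finds $O$ in the first place (Corollary~\ref{cor:find}).

\subsection{Related work}

\paragraph{Comparison to existing proofs.}
We know of two earlier proofs. Both first translate the problem into one about dijoins in \emph{digrafts}, which are bipartite digraphs with prescribed tight dicuts, and both proceed by induction, contracting dicuts and gluing bases. The existence proof in \cite{ACLS} analyzes the facets and dimensions of faces of the dijoin polyhedron. Its base case rests on the integer decomposition property and a theorem of Gerards and Seb\H{o} \cite{GS}. The algorithm in \cite{LS} must also find the dicuts to contract. For this, Liu and Silina characterize the digrafts without nontrivial tight dicuts, decompose into bricks and braces, recognize robust digrafts by submodular minimization, and search a dominance order for a good dicut.

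Our proof uses none of these steps. Its only uncrossing argument is the one in Lemma~\ref{lem:exchange}, and the only fact it takes without proof is that depth-first search finds an SCO. We do not recover the structure theory of bricks and braces from \cite{LS}, which is of independent interest.

Some ingredients are shared with the earlier proofs. Both papers use that feasibility depends only on a degree vector, and both use the exchange property of these vectors, in the Jump-Free Lemma of \cite{ACLS}. Liu and Silina use an ear decomposition for elementary digrafts, where all degrees are fixed. Our contribution is to show that these ingredients, applied at a single orientation of $G$, already give the entire basis.

\paragraph{Reversals and base polyhedra.}
Our three lemmas are known in substance, and we prove them for completeness. Frank \cite{Frank82} showed that any two $k$-arc-connected orientations are linked by reversals of directed paths and cycles that preserve $k$-arc-connectivity. Lemma~\ref{lem:exchange} is the exchange step behind that result. It expresses that the in-degree vectors of SCO's are the integer points of a base polyhedron; see Frank and Murota \cite[Section~6]{FM}. Lemma~\ref{lem:local} is the usual local optimality criterion for such sets \cite{Fujishige,Murota}, and Borradaile et al.\ \cite{BIMOWZ} applied local search by path reversals to SCO's with a different objective. Reading the dimension of a base polyhedron from the exchanges at one of its points, as we do in Proposition~\ref{prop:components}, is also a classical idea \cite{BCT,Fujishige}. For bases of directed cycles as in Lemma~\ref{lem:ears}, see Loebl and Matamala \cite{LM} and Riccardi and Lindner \cite[Section~3]{RL}.

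\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:paths} treats path reversals, and Section~\ref{sec:basis} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:structure}. The remainder derives consequences: parity constraints in Section~\ref{sec:parity}, the theorem of \cite{ACLS} in Appendix~\ref{sec:strengthenings}, and higher connectivity in Appendix~\ref{sec:k}.

\section{Preliminaries}\label{sec:prelim}

We write $\1_X$ for the indicator vector of a set $X$, and we identify the two when speaking of bases. We abbreviate $\1_v:=\1_{\{v\}}$ and $z(X):=\sum_{x\in X}z(x)$.

Let $O$ be an orientation. Denote by $d_O\in\Z^V$ its vector of in-degrees, by $\rho_O(U)$ the number of its arcs entering $U\subseteq V$, and by $E(U)$ the set of edges with both ends in $U$. Counting the arcs whose head is in $U$ gives
\begin{equation}\label{eq:rho}
\rho_O(U)=d_O(U)-|E(U)|.
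\end{equation}
Hence $d_O$ determines whether $O$ is an SCO and whether it is tight. Comparing the contribution of each arc to the two sides gives the submodular inequality
\begin{equation}\label{eq:submod}
\rho_O(U\cap W)+\rho_O(U\cup W)\le\rho_O(U)+\rho_O(W).
\end{equation}

Denote the reverse of an arc $a$ by $a^{-1}$. For $J\subseteq O$, let $O^J$ be the orientation obtained from $O$ by reversing the arcs in $J$; every orientation of $G$ has this form. For $y\in\R^O$, let $\partial y\in\R^V$ be its net outflow: $\partial y(v)$ is the sum of $y$ over the arcs leaving $v$ minus the sum over the arcs entering $v$. Then
\begin{equation}\label{eq:flip}
d_{O^J}=d_O+\partial\1_J .
\end{equation}
A directed cycle $C$ has $\partial\1_C=0$, and a directed $u$--$v$ path $P$ has $\partial\1_P=\1_u-\1_v$.

\begin{definition}[reversible pair]
An ordered pair $(u,v)$ of distinct vertices is \emph{reversible} in an SCO $O$ if $O^P$ is an SCO, where $P$ is a directed $u$--$v$ path of $O$.
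\end{definition}

Such a path always exists. By \eqref{eq:rho} and \eqref{eq:flip}, it does not matter which one is chosen, either here or in the definition of $H_O$. A pair can therefore be tested in time $\bigO(m)$, by reversing one path and checking strong connectivity.

\section{Tight SCO's via path reversals}\label{sec:paths}

\subsection{Exchange and local optimality}

The first lemma moves the in-degrees of one SCO a step towards those of another.

\begin{lemma}\label{lem:exchange}
Let $O,O'$ be SCO's, and let $u$ be a vertex with $d_O(u)<d_{O'}(u)$. Then there is a vertex $v$ with $d_O(v)>d_{O'}(v)$ such that $(u,v)$ is reversible in $O$.
\end{lemma}
\begin{proof}
Call a set $U$ \emph{blocking} if $u\notin U$ and $\rho_O(U)=1$. If two blocking sets meet, their intersection and union are nonempty and avoid $u$, so both have $\rho_O\ge1$. By \eqref{eq:submod}, the union is then blocking. Thus the maximal blocking sets are pairwise disjoint.

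Put $h:=d_{O'}-d_O$, and let $Z$ be the set of vertices lying in no blocking set. We have $h(V)=0$, and \eqref{eq:rho} gives $h(U)=\rho_{O'}(U)-1\ge0$ for each maximal blocking set $U$. Therefore $h(Z)\le0$. Since $u\in Z$ and $h(u)>0$, some $v\in Z$ has $h(v)<0$.

Reversing a directed $u$--$v$ path lowers $\rho_O(U)$ only when $v\in U$ and $u\notin U$, and then by one. Such a set $U$ is not blocking because $v\in Z$, so $\rho_O(U)\ge2$. Hence $(u,v)$ is reversible.
\end{proof}

Given weights $w\in\R^V$, reversing a directed $u$--$v$ path changes $w^\top d_O$ by $w(u)-w(v)$. The next lemma says that a local minimum under these moves is a global minimum.

\begin{lemma}\label{lem:local}
Let $O$ be an SCO and $w\in\R^V$. If $w(u)\ge w(v)$ for every pair $(u,v)$ that is reversible in $O$, then $w^\top d_O\le w^\top d_{O'}$ for every SCO $O'$.
\end{lemma}
\begin{proof}
Suppose not. Among the SCO's $O'$ with $w^\top d_{O'}<w^\top d_O$, take one for which $h:=d_{O'}-d_O$ has the least $\ell_1$-norm. Among the vertices with $h\ne0$, let $u$ be one of least weight, breaking ties in favor of vertices with $h<0$.

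If $h(u)>0$, Lemma~\ref{lem:exchange} gives a vertex $v$ with $h(v)<0$ such that $(u,v)$ is reversible in $O$. Then $w(v)\le w(u)$, contrary to the choice of $u$.

If $h(u)<0$, apply Lemma~\ref{lem:exchange} with $O$ and $O'$ interchanged. It gives a vertex $v$ with $h(v)>0$ and an SCO $O''$ with $d_{O''}=d_{O'}+\1_u-\1_v$. Since $w(u)\le w(v)$, we have $w^\top d_{O''}\le w^\top d_{O'}$. But $\|d_{O''}-d_O\|_1=\|h\|_1-2$, contrary to the choice of $O'$.
\end{proof}

\subsection{Tight SCO's and their in-degrees}

From now on let $w:=\sum_{U\in\zF}\1_U$, so that $w(v)$ counts the members of $\zF$ containing $v$. For an SCO $O$, define
\begin{equation}\label{eq:phi}
\Phi(O):=\sum_{U\in\zF}\big(\rho_O(U)-1\big)=w^\top d_O-\sum_{U\in\zF}\big(|E(U)|+1\big),
\end{equation}
where the equality is \eqref{eq:rho}. Thus $\Phi(O)$ is a nonnegative integer, it vanishes exactly when $O$ is tight, and it differs from $w^\top d_O$ by a constant.

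\begin{corollary}\label{cor:find}
In time $\bigO((|\zF|+1)n^2m^2)$, one can find a tight SCO or conclude that there is none.
\end{corollary}
\begin{proof}
Since $G$ is $2$-edge-connected, it has an SCO \cite{Robbins}. One is obtained by directing the edges of a depth-first search tree away from the root and all other edges towards the root. While the current SCO has a reversible pair $(u,v)$ with $w(u)<w(v)$, reverse a directed $u$--$v$ path. Each reversal lowers $\Phi$, which is initially at most $|\zF|m$, and each round of tests takes time $\bigO(n^2m)$. By Lemma~\ref{lem:local}, the final SCO minimizes $\Phi$. It is therefore tight if any SCO is.
\end{proof}

A second application of Lemma~\ref{lem:local}, with perturbed weights, gives equations that all tight SCO's satisfy.

\begin{proposition}\label{prop:components}
If $O$ and $O'$ are tight SCO's, then $d_{O'}(K)=d_O(K)$ for every component $K$ of $H_O$.
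\end{proposition}
\begin{proof}
Put $w':=w+\1_K$, and let $(u,v)$ be reversible in $O$. Since $\Phi(O)=0$, reversing a directed $u$--$v$ path yields an SCO with $\Phi=w(u)-w(v)$. So either $w(u)\ge w(v)+1$, or $w(u)=w(v)$ and $(u,v)$ is an arc of $H_O$. In the latter case $K$ contains both or neither of $u$ and $v$. In either case $w'(u)\ge w'(v)$.

Lemma~\ref{lem:local}, applied to $w'$, now gives
\[
w^\top d_O+d_O(K)\le w^\top d_{O'}+d_{O'}(K).
\]
As both orientations are tight, $w^\top d_O=w^\top d_{O'}$ by \eqref{eq:phi}. Hence $d_O(K)\le d_{O'}(K)$ for every component $K$. Both sides sum to $m$ over all components, so equality holds for each.
\end{proof}

\section{Basis construction for tight SCO's}\label{sec:basis}

We first choose the cycles.

\begin{lemma}\label{lem:ears}
Given an SCO $O$, one can find in time $\bigO(m^2)$ directed cycles $C_1,\dots,C_{m-n+1}$ of $O$ that form an integral basis for $\ker\partial=\{y\in\R^O:\partial y=0\}$.
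\end{lemma}
\begin{proof}
We grow strongly connected subdigraphs $D_0,D_1,\dots$ of $(V,O)$, starting from a single vertex. As long as $D_{i-1}\ne(V,O)$, strong connectivity provides an arc $a_i\in O$ outside $D_{i-1}$ whose tail is in $D_{i-1}$. Let the \emph{ear} $Q_i$ consist of $a_i$ followed by a shortest directed path from its head to $D_{i-1}$. Close $Q_i$ to a directed cycle $C_i$ by a directed path in $D_{i-1}$. (Either path may have no arcs.) Set $D_i:=D_{i-1}\cup Q_i$. Each ear adds one more arc than it adds vertices, so there are $m-n+1$ ears, each found in time $\bigO(m)$.

The cycles are linearly independent, since $a_i$ lies on $C_i$ and on no earlier cycle. Suppose $y\in\ker\partial$ is supported on $D_i$. Every inner vertex of $Q_i$ has one entering and one leaving arc in $D_i$, so $y$ is constant along $Q_i$. Thus $y-y(a_i)\1_{C_i}$ lies in $\ker\partial$ and is supported on $D_{i-1}$. By induction on $i$, the vector $y$ is a combination of the cycles, with integer coefficients if $y$ is integral.
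\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take the cycles $C_i$ from Lemma~\ref{lem:ears}. Choose arcs $(u_j,v_j)$ of $H_O$, for $1\le j\le n-c$, that form a spanning tree of each component when directions are ignored. Let $P_j$ be any directed $u_j$--$v_j$ path of $O$, and set
\[
\zB:=\{O\}\cup\{O^{C_i}:1\le i\le m-n+1\}\cup\{O^{P_j}:1\le j\le n-c\}.
\]
All members of $\zB$ are tight SCO's, because $O^{C_i}$ has the same in-degrees as $O$, and $(u_j,v_j)$ is an arc of $H_O$. Define
\[
M:=\{h\in\R^V: h(K)=0\text{ for every component $K$ of }H_O\},\qquad
L:=\{y\in\R^O:\partial y\in M\}.
\]
By Proposition~\ref{prop:components} and \eqref{eq:flip},
\begin{equation}\label{eq:inL}
\1_J\in L\quad\text{whenever $O^J$ is a tight SCO.}
\end{equation}

\emph{Step 1: the vectors $\partial\1_{P_j}=\1_{u_j}-\1_{v_j}$ form an integral basis for $M$.}
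They lie in $M$, and there are $n-c=\dim M$ of them. Delete $(u_j,v_j)$ from the forest, and let $X_j$ be the vertex set of the tree that then contains $u_j$. The functional $h\mapsto h(X_j)$ equals $1$ on the $j$th vector and $0$ on the others. So the vectors form a basis of $M$, and the coordinates of $h\in M$ are the numbers $h(X_j)$. These are integers if $h$ is integral.

\emph{Step 2: the cycles $C_i$ and the paths $P_j$ form an integral basis for $L$.}
They lie in $L$. For $y\in L$, Step~1 gives unique coefficients $\lambda_j$ such that $y-\sum_j\lambda_j\1_{P_j}\in\ker\partial$. By Lemma~\ref{lem:ears}, this remainder is a unique combination of the cycles. If $y$ is integral, then so are the $\lambda_j$, hence the remainder, and hence its coefficients.

\emph{Step 3: $\zB$ is an integral basis for $\lin(\sco(G,\zF))$.}
By Step~2, the vectors $(1,0)$, $(1,\1_{C_i})$ and $(1,\1_{P_j})$ form an integral basis for $\R\times L$. Define a linear map $\psi_O:\R\times\R^O\to\R^{E^+\cup E^-}$ by
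\begin{equation}\label{eq:psi}
\psi_O(t,y)(a):=t-y(a),\qquad \psi_O(t,y)(a^{-1}):=y(a)\qquad(a\in O).
\end{equation}
This map is injective, $\psi_O(t,y)$ is integral if and only if $(t,y)$ is, and $\psi_O(1,\1_J)=\1_{O^J}$ for all $J\subseteq O$. Hence $\zB$ is an integral basis for $\psi_O(\R\times L)$. Finally, by \eqref{eq:inL},
\[
\lin(\zB)\subseteq\lin(\sco(G,\zF))\subseteq\psi_O(\R\times L)=\lin(\zB).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Corollary~\ref{cor:find}. If there is no tight SCO, the linear hull is $\{0\}$ and we return the empty set. Otherwise we obtain a tight SCO $O$ and return the set $\zB$ above. By \eqref{eq:phi}, the arcs of $H_O$ are the reversible pairs $(u,v)$ with $w(u)=w(v)$, so $H_O$, the forest and the paths $P_j$ can be found in time $\bigO(n^2m)$. Finding the cycles and writing down $\zB$ takes time $\bigO(m^2)$. The total is $\bigO((|\zF|+1)n^2m^2)$.
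\end{proof}

\paragraph{Example.}
Let $G$ be the complete graph on $\{1,2,3,4\}$, let $\zF=\{\{1\}\}$, and let $O$ consist of the arcs $12,23,34,41,13,24$. The arcs of $H_O$ are $(2,3)$ and $(2,4)$, so $c=2$. The basis has six members: $O$, the reversals of the cycles $1234$, $134$ and $124$, and the reversals of the one-arc paths $23$ and $24$.

\section{Parity-constrained tight SCO's}\label{sec:parity}

Liu and Silina apply their basis to a parity problem, as El Maalouly, Steiner and Wulf \cite{ESW} did with the matching lattice. We include the deduction, in a form that treats both parities at once.

\begin{corollary}[\cite{LS}]
Given $R\subseteq E^+\cup E^-$ and $p\in\{0,1\}$, one can in deterministic polynomial time find a tight SCO $O'$ with $|O'\cap R|\equiv p\pmod 2$ or conclude that there is none.
\end{corollary}
\begin{proof}
Compute the basis $\zB$ of Theorem~\ref{thm:main}. Every tight SCO is an integer combination of $\zB$, and adding the coordinates $e^+$ and $e^-$ of any one edge shows that the coefficients sum to $1$. So if all members of $\zB$ meet $R$ with parity $1-p$, then all tight SCO's do. It thus suffices to inspect $\zB$.
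\end{proof}

\appendix

\section{Basis construction for tight strengthenings}\label{sec:strengthenings}

Let $D=(V,A)$ be a digraph whose underlying graph $G$ is $2$-edge-connected, and regard $A$ as an orientation of $G$. A set $J\subseteq A$ is a \emph{tight strengthening} if $A^J\in\sco(G,\zF)$. Let $\scr(D,\zF)$ be the collection of these sets. We recover the main theorem of \cite{ACLS} in algorithmic form, by the change of coordinates that is also used in \cite{LS}.

\begin{corollary}[\cite{ACLS,LS}]\label{cor:scr}
If $\gcd\{1-\rho_A(U):U\in\zF\}=1$, then one can find in polynomial time a set of tight strengthenings that is an integral basis for $\lin(\scr(D,\zF))$.
\end{corollary}
\begin{proof}
Take integers $\mu_U$ with $\sum_{U\in\zF}\mu_U(1-\rho_A(U))=1$, and put $\ell(y):=\sum_{U\in\zF}\mu_U\,(\partial y)(U)$ for $y\in\R^A$. By \eqref{eq:rho} and \eqref{eq:flip}, a tight strengthening $J$ has $(\partial\1_J)(U)=1-\rho_A(U)$ for all $U\in\zF$, so $\ell(\1_J)=1$. With $\psi_A$ as in \eqref{eq:psi}, the injective linear map $y\mapsto\psi_A(\ell(y),y)$ therefore sends each tight strengthening $J$ to $A^J$. It maps $\lin(\scr(D,\zF))$ onto $\lin(\sco(G,\zF))$, and the image of $y$ is integral if and only if $y$ is. Hence the preimage $\{A\setminus O':O'\in\zB\}$ of the basis $\zB$ from Theorem~\ref{thm:main} is as required.
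\end{proof}

As explained in the introduction of \cite{ACLS}, the tight dijoins of a digraft are its tight strengthenings, and every digraft satisfies the gcd condition. So Corollary~\ref{cor:scr} also constructs an integral basis of tight dijoins for a digraft.

\section{Basis construction for $k$-arc-connected orientations}\label{sec:k}

Let $k\ge1$ be an integer. An orientation $O$ is \emph{$k$-arc-connected} if $\rho_O(U)\ge k$ for every nonempty proper subset $U$ of $V$. Call it \emph{$k$-tight} if, in addition, $\rho_O(U)=k$ for all $U\in\zF$. We use Nash-Williams' theorem that every $2k$-edge-connected graph has a $k$-arc-connected orientation \cite{NW}, and the fact that one can be found in polynomial time (see \cite[Chapter~61]{Schrijver}).

\begin{theorem}
Given a $2k$-edge-connected graph $G=(V,E)$ and a family $\zF\subseteq2^V\setminus\{\emptyset,V\}$, one can find in polynomial time a set of $k$-tight orientations that is an integral basis for the linear hull of all $k$-tight orientations.
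\end{theorem}
\begin{proof}
In the definition of $H_O$ and in Sections~\ref{sec:prelim}--\ref{sec:basis}, read ``$k$-arc-connected orientation'' for ``SCO'' and ``$k$-tight'' for ``tight''. In Lemma~\ref{lem:exchange}, call $U$ blocking if $u\notin U$ and $\rho_O(U)=k$. By \eqref{eq:submod}, the maximal blocking sets are again disjoint. They satisfy $h(U)=\rho_{O'}(U)-k\ge0$, and a nonempty set that avoids $u$ and is not blocking has $\rho_O(U)\ge k+1$, so the lemma follows as before. Replace \eqref{eq:phi} by $\Phi(O):=\sum_{U\in\zF}(\rho_O(U)-k)$, which still differs from $w^\top d_O$ by a constant. Start the local search from the orientation given by Nash-Williams' theorem, and test reversibility by maximum flow computations. Since a $k$-arc-connected orientation is strongly connected, all other steps are unchanged.
\end{proof}

\end{document}
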